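# The semiclassical limit of the Bogoliubov–de Gennes equation with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong, Lafleche and Saffirio proved a semiclassical limit for the Bogoliubov–de Gennes (BdG) equation with $C^2$ interactions. We prove the limit for the attractive and repulsive Coulomb interactions in three dimensions, in the fermionic scaling, on every finite time interval. The quantum data need no moments beyond the second. For $C^1_c$ classical data, the one-particle density converges at the optimal rate $\sqrt\hbar$ in the semiclassical Wasserstein pseudometric. To our knowledge this is new even for the Hartree equation. We also prove convergence of the pair distribution without assuming that it concentrates at a point. For regular interactions we strengthen the main theorem of Chong, Lafleche and Saffirio, replacing its double exponential by a single exponential under weaker hypotheses.

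## 1. Setting and results

### 1.1 Setting

Let $\mathfrak h=L^2(\mathbb R^d)$, $0<\hbar\le1$, $h=2\pi\hbar$, $p=-i\hbar\nabla$ and $\hat z=(x,p)$. Points of phase space are written $z=(\chi,\xi)$. For operators, $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms. The interaction $K$ is real and even, and $K\circ O$ is the operator with kernel $K(x-y)O(x,y)$.

A state is an operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\qquad \alpha(x,y)=-\alpha(y,x).$$
Since $\Gamma^2\le\Gamma$,
$$0\le\gamma\le1,\qquad \alpha\alpha^*\le\gamma. \tag{1}$$
Put $N=\operatorname{Tr}\gamma$, $\omega=\gamma/N$, $\rho(x)=\omega(x,x)$, and
$$H=\tfrac12p^2+K*\rho,\qquad X=N^{-1}K\circ\gamma,\qquad D=N^{-1}K\circ\alpha .$$
The BdG equation is
$$i\hbar\,\partial_t\Gamma=[\mathbb H,\Gamma],\qquad \mathbb H=\begin{pmatrix}H-X&D\\ D^*&-\overline{(H-X)}\end{pmatrix}. \tag{2}$$
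By a solution we mean the global mild solution in the energy space [BSS]. Thus $\langle p\rangle\gamma\langle p\rangle$ is continuous in trace norm and $\alpha$ is continuous in $H^1$. The number $N$ is conserved, and so is
$$\operatorname{Tr}(p^2\omega)+\langle\rho,K*\rho\rangle+e,\qquad e:=N^{-2}\iint K(x-y)\big(|\alpha(x,y)|^2-|\gamma(x,y)|^2\big)\,dx\,dy. \tag{3}$$
As a two-body wave function, $\alpha$ satisfies
$$i\hbar\,\partial_t\alpha=(H_1+H_2+\mathcal L)\alpha,\qquad \mathcal L=-X_1-X_2+N^{-1}(1-\gamma_1-\gamma_2)K(x_1-x_2). \tag{4}$$
Let $\theta=\|\alpha^{\rm in}\|_2^2/N\in[0,1]$ be the initial paired fraction. When $\alpha\ne0$, put $\Psi=\alpha/\|\alpha\|_2$ and $P_\Psi=|\Psi\rangle\langle\Psi|$. Statements about $\Psi$ assume $\theta>0$.

On the classical side, $f$ solves the Vlasov equation
$$\partial_tf+\xi\cdot\nabla_\chi f+E_f\cdot\nabla_\xi f=0,\qquad E_f=-\nabla K*\rho_f,\qquad \rho_f=\int f\,d\xi ,$$
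with characteristic flow $\Phi_t$. For a probability measure $F^{\rm in}$ on $\mathbb R^{4d}$, put $F(t)=(\Phi_t\times\Phi_t)_\#F^{\rm in}$. This is the solution of the two-particle transport equation of [CLS].

Let $\phi_z$ be the Gaussian coherent states. The map $\mathcal Vv(z)=h^{-d/2}\langle\phi_z,v\rangle$ is an isometry from $\mathfrak h$ into $L^2(\mathbb R^{2d})$, and
$$\int|z'-z|^2|\mathcal Vv(z')|^2dz'=\|(\hat z-z)v\|^2+d\hbar\|v\|^2\le2\|(\hat z-z)v\|^2. \tag{5}$$
Put $\operatorname{Op}\varphi=\mathcal V^*\varphi\mathcal V$. The Husimi measures $\tilde\omega$ and $\tilde\Psi$ are the probability measures defined by
$$\int\varphi\,d\tilde\omega=\operatorname{Tr}(\omega\operatorname{Op}\varphi),\qquad \int\varphi_1\otimes\varphi_2\,d\tilde\Psi=\langle\Psi,\operatorname{Op}\varphi_1\otimes\operatorname{Op}\varphi_2\,\Psi\rangle .$$

A *coupling* of a probability measure $\mu$ with $\omega$ is a measurable family of density matrices $q(z)$ with $\int q\,d\mu=\omega$. The Golse–Paul pseudometric is
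$$\mathcal W(\mu,\omega)^2=\inf_q\int\operatorname{Tr}\big(|\hat z-z|^2q(z)\big)\,d\mu(z).$$
It equals $W_{2,\hbar}(\mu,h^{-d}\omega)$ in the notation of [CLS], and it is defined in the same way for two particles. With $W_2$ the classical Wasserstein distance, one has [GP1, GP2]
$$\mathcal W(\mu,\omega)^2\ge d\hbar,\qquad W_2(\mu,\tilde\omega)^2\le\mathcal W(\mu,\omega)^2+d\hbar,\qquad \mathcal W(\mu,\omega)\le W_2(\mu,\mu')+\mathcal W(\mu',\omega). \tag{6}$$
Throughout the paper,
$$\delta=\mathcal W(f^{\rm in},\omega^{\rm in})^2\ge d\hbar,\qquad \delta_2=\mathcal W(F^{\rm in},P_{\Psi^{\rm in}})^2 .$$

### 1.2 The best previous results

**With pairing.** To our knowledge, the best result is Theorem 1.1 of Chong, Lafleche and Saffirio [CLS]. Its hypotheses are:

- $d\ge3$ and $N\hbar\ge c_0$;
- $\nabla^2K\in L^\infty$, $\hat K\in L^1$ and $|x|K\in L^\infty$;
- $\operatorname{Tr}\big((|x|^4+|p|^4)\omega^{\rm in}\big)\le C$, and the Schatten bound $\|\omega^{\rm in}\|_{\mathfrak S^d}\le C\hbar^{d-1}$.

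Its conclusion is
$$\mathcal W(f(t),\omega(t))^2+\mathcal W(F(t),P_{\Psi(t)})^2\le(\delta+\delta_2+\hbar)\,e^{Ce^{Ct}}. \tag{7}$$

This excludes singular interactions, and it has a second limitation. The only coupling with a pure state is the constant one, because $\int q\,d\mu=P_\Psi$ forces almost every $q(z)$ to vanish on $\Psi^\perp$. This known fact gives, with $z_0=\langle\Psi,\hat z_1\Psi\rangle=\langle\Psi,\hat z_2\Psi\rangle$,
$$\mathcal W(F,P_\Psi)^2=\int\big(|z_1-z_0|^2+|z_2-z_0|^2\big)\,dF+2\|(\hat z_1-z_0)\Psi\|_2^2. \tag{8}$$
So the right side of (7) is small only if the entire pair distribution concentrates at a single point $(z_0,z_0)$.

**Coulomb interaction without pairing.** Lions and Paul [LPa] proved the limit from Hartree to Vlasov–Poisson by compactness, without a rate.

Rates in $\mathcal W$ are due to Lafleche [La] and to Iacobelli and Lafleche [IL], the best being $\sqrt\hbar\,e^{C\sqrt{|\log\hbar|}}$. They require a bound on $\|\rho(t)\|_{L^\infty}$ uniform in $\hbar$. That bound is obtained only for short times, assuming $\operatorname{Tr}(|p|^{16}\omega^{\rm in})\le C$ and $\|(1+|p|^4)\omega^{\rm in}\|\le C\hbar^3$. Its global propagation is listed as open in [IL].

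Rates on arbitrary time intervals are known in Schatten norms [LS, CLS2]; see [CY] for magnetic fields. The results of [LS, CLS2] need regular Vlasov data and initial closeness in a strong norm.

### 1.3 New results

**Theorem 1 (Coulomb interaction, one-particle density).** *Let $d=3$, $K=\pm|x|^{-1}$ and $N\hbar^3\ge c_0>0$. Let $f^{\rm in}$ be a probability density with $f^{\rm in}(z)\le C_0e^{-|z|^2/C_0}$, and assume $\delta\le1$. Put $\ell=1+|\log\delta|$ and*
$$\lambda=\begin{cases}1&\text{if }f^{\rm in}\in C^1_c,\\ \ell^{1/2}&\text{if }f^{\rm in}\text{ merely has compact support},\\ \ell^{3/4}&\text{otherwise.}\end{cases}$$
*For every $T>0$ there is $C=C(T,c_0,f^{\rm in})$ such that*
$$\mathcal W(f(t),\omega(t))^2\le e^{C\lambda}\,\delta\qquad(0\le t\le T).$$
*The same holds for the Hartree equation $i\hbar\,\partial_t\omega=[H,\omega]$ if $\|\omega^{\rm in}\|\le\hbar^3/c_0$.*

The bound is $\delta^{1-o(1)}$ in every case. If $f^{\rm in}\in C_c^1$ and $\delta\le C\hbar$, it gives $\mathcal W\le C\sqrt\hbar$, which is optimal by (6). The theorem allows arbitrary pairing, pure states, and discontinuous $f^{\rm in}$ such as zero-temperature distributions. The case $\alpha=0$ is the Hartree–Fock equation.

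Because of (8), we measure pair distributions in the distance
$$\mathrm d(F,F')=\sup\Big|\int\varphi_1(z_1)\varphi_2(z_2)\,d(F-F')\Big|,$$
where the $\varphi_i$ are real, $1$-Lipschitz and bounded by $1$. It metrizes narrow convergence of probability measures.

**Theorem 2 (Coulomb interaction, pair distribution).** *Under the hypotheses of Theorem 1, let $F^{\rm in}$ be any probability measure. If $\theta>C\hbar^2$, then $\alpha(t)\neq0$ on $[0,T]$. Moreover:*

*(a) For all $t\le T$ with $\alpha(t)\ne0$,*
$$\mathrm d(\tilde\Psi(t),F(t))\le e^{C\lambda}\Big(\mathrm d(\tilde\Psi^{\rm in},F^{\rm in})+\sqrt{\delta/\theta}\Big).$$

*(b) Fix $f^{\rm in}$, $F^{\rm in}$ and $a<5/3$. Consider a sequence of data with $\delta\to0$, $\theta\ge\delta^a$ and $\tilde\Psi^{\rm in}\to F^{\rm in}$ narrowly. Then $\tilde\Psi(t)\to F(t)$ narrowly for every $t\geq 0$.*

When $\delta\sim\hbar$, part (b) covers macroscopic pairing $\theta\sim1$ as well as the size $\theta\sim\hbar$ that appears in [MPS].

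**Theorem 3 (regular interactions).** *Let $d\ge1$, $\nabla^2K\in L^\infty$, $\hat K\in L^1$, $N\hbar\ge c_0$ and $\operatorname{Tr}\big((|x|^4+|p|^4)\omega^{\rm in}\big)\le C_0$. Put*
$$\nu=\|\omega^{\rm in}\|,\qquad \varepsilon=\frac\nu\hbar+\frac{\sqrt\theta}{N\hbar}\le\frac2{N\hbar}.$$
*There is $C=C(d,K,c_0,C_0)$ such that, for all $t\ge0$:*

*(a) $\mathcal W(f(t),\omega(t))^2\le Ce^{Ct}(\delta+\varepsilon)$.*

*(b) $\mathcal W(F(t),P_{\Psi(t)})^2\le Ce^{Ct}\big(\delta_2+(1+\nu\hbar^{-2})(\delta+\varepsilon)\big)$.*

*(c) If $N\hbar\to\infty$, the statement of Theorem 2(b) holds with no lower bound on $\theta>0$.*

**Corollary 4.** *Under the hypotheses of [CLS, Theorem 1.1], with the condition $|x|K\in L^\infty$ removed,*
$$\mathcal W(f(t),\omega(t))^2+\mathcal W(F(t),P_{\Psi(t)})^2\le Ce^{Ct}(\delta+\delta_2).$$
*If $N\hbar^2\ge c_0$, the Schatten bound and the condition $d\ge3$ can be removed too.*

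**Example.** Take real $g,b\in C_c^\infty(\mathbb R^6)$ with $g$ even in $\xi$, $b\not\equiv0$ odd in $\xi$, and $b^2\le g(1-g)$. Then $\gamma=\operatorname{Op}g$ and $\alpha=\operatorname{Op}b$ define a state with $Nh^3=\int g$. For $f^{\rm in}=g/\int g$, the coupling $q(z)=|\phi_z\rangle\langle\phi_z|$ gives $\delta=3\hbar$.

By symbolic calculus, $\theta\to\int b^2/\int g>0$, and $\tilde\Psi^{\rm in}$ converges to the law of $((\chi,\xi),(\chi,-\xi))$ under $b^2/\int b^2$. These are Cooper pairs with opposite momenta. For $F^{\rm in}=\tilde\Psi^{\rm in}$, Theorems 1 and 2(a) both give the rate $\sqrt\hbar$. In contrast, (8) shows that $\delta_2$ stays of order at least one for every choice of $F^{\rm in}$.

**Scope.** We do not treat the Coulomb BdG equation with pairing when $N\hbar^3\to0$, or its normalized pair function when $\theta\lesssim\delta^{5/3}$. We also do not address the short-time result [CLS, Theorem 1.2] for $N\hbar\to0$.

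**Method.** The proof rests on three observations.

1. A coupling can be written as a square root of $\omega$ and evolved by the BdG propagator. Exchange and pairing then become a small source term.
2. By the Pauli principle, the transport cost itself controls the part of $\rho$ above a fixed height. No $L^\infty$ bound on $\rho$ is needed.
3. The work of the very short-range force, which the cost does not control, is removed by energy conservation.

We use the coupling method of Golse and Paul [GP1], Loeper's inequality [Lo], and Iacobelli's anisotropic weights [Ia]. The momentum splitting in observation 2 is the one used in Rumin's proof of the Lieb–Thirring inequality [Ru]. Observation 3 is in the spirit of modulated energies [Br].

## 2. Evolving a coupling

In this section $K$ is as in Theorem 1 or Theorem 3. In both cases $E_f$ is bounded on bounded time intervals (see §3, Step 1).

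Let $\mu$ be a compactly supported probability measure, and let $q$ be a coupling of $\mu$ with $\omega^{\rm in}$ of finite cost. Put $\mathfrak k=\mathfrak h\oplus\mathfrak h$ and $\mathfrak K=L^2(\mu;\mathfrak k)$. We identify a Hilbert–Schmidt operator $A:\mathfrak K\to\mathfrak h$ with a square-integrable family of Hilbert–Schmidt operators $A(z):\mathfrak k\to\mathfrak h$, through $Av=\int A(z)v(z)\,d\mu$. Operators on $\mathfrak h$ act on $A$ from the left. Functions of the label $z$ act by multiplying $A(z)$. These two actions commute.

**Lemma 5.** *There is a continuous Hilbert–Schmidt curve $A(t)$ with $A(0,z)A(0,z)^*=q(z)$ and $A(t)A(t)^*=\omega(t)$, which is a mild solution of*
$$\partial_tA=-\tfrac i\hbar HA+S,\qquad \hbar\|S\|_2\le\|XA\|_2+N^{-1/2}\|D\|_2. \tag{9}$$
*For every bounded real function $w$,*
$$\operatorname{Re}\langle w(x)A,S\rangle=0,\qquad\text{and}\qquad |e|\le\hbar\|S\|_2. \tag{10}$$

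*Proof.* Let $A_0(z)=(\sqrt{q(z)},0)$. Then $A_0A_0^*=\omega^{\rm in}$, and $\ker A_0$ is infinite dimensional. The map
$$(\Gamma^{\rm in})^{1/2}(v,0)\mapsto\sqrt N A_0^*v$$
is isometric, since both sides have squared norm $\langle v,\gamma^{\rm in}v\rangle$. Its range is orthogonal to $\ker A_0$, so it extends to an isometry $J:\mathfrak h\oplus\mathfrak h\to\mathfrak K$. The operator $G_0=(\Gamma^{\rm in})^{1/2}J^*$ has first row $\sqrt NA_0$ and satisfies $G_0G_0^*=\Gamma^{\rm in}$.

The operator $\mathbb H(t)$ is a bounded, norm-continuous, self-adjoint perturbation of $\operatorname{diag}(p^2/2,-p^2/2)$. In the Coulomb case this follows from Hardy's inequality. So it has a unitary propagator $\mathbb U(t)$, and $\Gamma(t)=\mathbb U\Gamma^{\rm in}\mathbb U^*$ by uniqueness for the linear equation. Define $A$ and $u$ by
$$\mathbb U(t)G_0=\begin{pmatrix}\sqrt N A(t)\\ u(t)\end{pmatrix}.$$
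Then $AA^*=\omega$, $\sqrt NAu^*=\alpha$ and $\|u\|\le1$. The first row of the evolution equation is (9), with $i\hbar S=-XA+N^{-1/2}Du$.

It follows that $i\hbar SA^*=-X\omega+N^{-1}D\alpha^*$. Hence
$$\langle wA,i\hbar S\rangle=N^{-2}\iint w(x)K(x-y)\big(|\alpha(x,y)|^2-|\gamma(x,y)|^2\big)\,dx\,dy.$$
This number is real, and it equals $e$ when $w=1$. ∎

Let $U(t)$ be the propagator of $H(t)$. Put $\sigma(t)=\int_0^t\|S\|_2$ and $m_t(z)=\|A(t,z)\|_2$. Since $\|U(t)A(0,z)\|_2=1$, Duhamel's formula gives
$$\|m_t-1\|_{L^2(\mu)}\le\|A(t)-U(t)A(0)\|_2\le\sigma(t). \tag{11}$$
Write $Z_t(z)=(\chi_t,\xi_t)=\Phi_t(z)$, and define
$$Q_x=\|(x-\chi_t)A\|_2^2,\qquad Q_p=\|(p-\xi_t)A\|_2^2,\qquad Q=Q_x+Q_p .$$
Thus $Q(0)$ is the cost of $q$. The density matrices $A(t,z)A(t,z)^*/m_t(z)^2$ couple $\omega(t)$ to the probability measure $\mu_t=(\Phi_t)_\#(m_t^2\mu)$. By (6),
$$\mathcal W(f(t),\omega(t))\le W_2(f(t),\mu_t)+\sqrt{Q(t)}. \tag{12}$$

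**Lemma 6.** *Write $K=K_l+K_s$ with $K_l$ even, bounded and Lipschitz. Put $E_l=-\nabla K_l*\rho$ and $E_s=-\nabla K_s*\rho$. Then $Q$ is continuous and, in the integrated sense,*
$$\tfrac d{dt}Q_x=2\operatorname{Re}\langle(x-\chi_t)A,(p-\xi_t)A\rangle+s_x, \tag{13}$$
$$\begin{aligned}\tfrac d{dt}\big(Q_p+\langle\rho,K_s*\rho\rangle+e\big)={}&2\operatorname{Re}\big\langle(p-\xi_t)A,(E_l(x)-E_f(\chi_t))A\big\rangle\\&-2\langle A,\xi_t\cdot E_s(x)A\rangle+s_p,\end{aligned} \tag{14}$$
*where*
$$|s_x|+|s_p|\le C\|S\|_2\Big(\big\||Z_t|^2A\big\|_2+\|Z_t\|_{L^\infty(\mu)}\sqrt Q\Big). \tag{15}$$

*Proof.* For fixed $\hbar$, the quantities $\|pA\|_2^2=\operatorname{Tr}(p^2\omega)$ and $\|K*\rho\|_{W^{1,\infty}}$ are locally bounded in time. For the second we use Hardy's inequality in the Coulomb case. So (9) gives
$$\tfrac d{dt}\langle A,OA\rangle=\big\langle A,(\partial_tO+\tfrac i\hbar[H,O])A\big\rangle+2\operatorname{Re}\langle OA,S\rangle \tag{16}$$
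for self-adjoint $O(t,z)$ that are Lipschitz in $t$ and uniformly bounded on $L^2$ and on $H^1$.

Take $O=w(x)$ with $w$ bounded and Lipschitz. By (10) we get the exact continuity equation
$$\tfrac d{dt}\int w\rho=\operatorname{Re}\langle\nabla w\,A,pA\rangle .$$
With $w=|x|^2/(1+\eta|x|^2)$ and $\eta\to0$, this shows that $\|xA\|_2$ stays finite and that $\frac d{dt}\|xA\|_2^2=2\operatorname{Re}\langle xA,pA\rangle$. It also gives $\frac d{dt}\langle\rho,K_l*\rho\rangle=-2\operatorname{Re}\langle E_lA,pA\rangle$. Conservation of (3) therefore yields
$$\tfrac d{dt}\big(\|pA\|_2^2+\langle\rho,K_s*\rho\rangle+e\big)=2\operatorname{Re}\langle E_lA,pA\rangle .$$

The remaining parts of $Q_x$ and $Q_p$ are the expectations of
$$O_x=|\chi_t|^2-2\chi_t\cdot x,\qquad O_p=|\xi_t|^2-2\xi_t\cdot p .$$
Formula (16) holds for these operators. To see this, replace $x_j,p_j$ by $\eta^{-1}\sin(\eta x_j)$, $\eta^{-1}\sin(\eta p_j)$ and let $\eta\to0$, using that $Z_t$ and $\nabla K*\rho$ are bounded. Now insert
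$$\tfrac i\hbar[H,x]=p,\qquad \tfrac i\hbar[H,p]=E_l+E_s,\qquad \dot\chi_t=\xi_t,\qquad \dot\xi_t=E_f(\chi_t).$$
Adding the identities gives (13) and (14), with $s_x=2\operatorname{Re}\langle O_xA,S\rangle$ and $s_p=2\operatorname{Re}\langle O_pA,S\rangle$. Finally $O_x=-|\chi_t|^2-2\chi_t\cdot(x-\chi_t)$, and similarly for $O_p$. This gives (15). ∎

For the Hartree equation, take $N=c_0\hbar^{-3}$ and $A(t)=U(t)A_0$. Then (11)–(15) hold with $S=0$ and $e=0$, and the next section applies without change.

## 3. Proof of Theorem 1

Constants depend only on $T$, $c_0$ and $f^{\rm in}$. We use repeatedly that $\hbar\le\delta$, and that any power of $\lambda$ times any positive power of $\delta$ is bounded.

### Step 1. The classical solution

For such data, the Vlasov–Poisson system has a unique global solution with $\rho_f\in L^\infty([0,T]\times\mathbb R^3)$, and $f(t)=(\Phi_t)_\#f^{\rm in}$ [LPe, Lo, Pa]. Its field is bounded and log-Lipschitz:
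$$|E_f(x)-E_f(y)|\le C|x-y|\big(1+\log_+|x-y|^{-1}\big).$$
If $f^{\rm in}\in C_c^1$, the field is Lipschitz [Pf]. Hence in all three cases
$$|E_f(x)-E_f(y)|\le C\lambda^2(|x-y|+\delta),\qquad |\Phi_t(z)-\Phi_t(z')|\le e^{C\lambda}(|z-z'|+\delta). \tag{17}$$
The second bound follows from the first by Grönwall's lemma applied to $\lambda|\chi_t-\chi_t'|+|\xi_t-\xi_t'|$. Also $|\Phi_t(z)|\le C(1+|z|)$.

### Step 2. Energy, exchange and pairing

The Lieb–Thirring inequality [LT] says that $\int\rho_{\gamma'}^{5/3}\le C\operatorname{Tr}(-\Delta\gamma')$ whenever $0\le\gamma'\le1$. Since $N\hbar^3\ge c_0$,
$$\int\rho_{\omega'}^{5/3}\le C\operatorname{Tr}(p^2\omega')\qquad\text{whenever }0\le\omega'\le N^{-1}. \tag{18}$$

Let $\tau=\operatorname{Tr}(p^2\omega)$. Hardy's inequality gives $\|K\circ O\|_2\le2\hbar^{-1}\|pO\|_2$. By (1), both $\|X\|_2$ and $\|D\|_2$ are at most $2\sqrt\tau/(\sqrt N\hbar)$. Since $\|A\|\le N^{-1/2}$, (9) gives $\|S\|_2\le4\sqrt\tau/(N\hbar^2)$. In particular $|e|\le C\sqrt\tau$.

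By the Hardy–Littlewood–Sobolev (HLS) inequality and (18),
$$|\langle\rho,K*\rho\rangle|\le C\|\rho\|_{L^{6/5}}^2\le C\|\rho\|_{L^{5/3}}^{5/6}\le C\sqrt\tau .$$
The assumption $\delta\le1$ bounds $\operatorname{Tr}(|\hat z|^2\omega^{\rm in})$. Energy conservation now gives $\tau(t)\le C$, for either sign of $K$. Therefore
$$\|X\|_2+\|D\|_2\le\frac C{\sqrt N\hbar},\qquad \|S\|_2+\sigma+|e|\le C\hbar. \tag{19}$$

Since $\|xA(t)\|_2\le\|xA(0)\|_2+\int_0^t\sqrt\tau$, the constant coupling gives $\mathcal W(f(t),\omega(t))\le C$. So it suffices to treat $\delta\le\delta_0$, for a small constant $\delta_0$.

### Step 3. Choice of the coupling

Choose $R_0\ge1$ with $\int_{|z|>R_0}(1+|z|^2)f^{\rm in}\le\delta$. We can take $R_0=C\sqrt\ell$ in general, and $R_0=C$ for compactly supported data. Let $\mu$ be the image of $f^{\rm in}$ under $z\mapsto z\mathbf 1_{|z|\le R_0}$. By (6) there is a coupling of $\mu$ with $\omega^{\rm in}$ such that $Q(0)\le5\delta$. We apply Section 2 to it.

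On the support of $\mu$,
$$|Z_t|\le R:=CR_0,\qquad 1\le R^3\le C\lambda^2 .$$
The measures $(\Phi_t)_\#\mu$ and $f(t)$ differ by at most $C\delta$, both in total variation and in $W_2^2$. The measures $\mu_t$ and $(\Phi_t)_\#\mu$ are supported in the ball of radius $R$. By (11) they differ by at most $2\sigma$ in total variation. Hence
$$\|\mu_t-f(t)\|_{TV}\le C\delta,\qquad W_2(\mu_t,f(t))^2\le CR^2\delta. \tag{20}$$

Put $Y=\lambda^2Q_x+Q_p\ge Q$. We work on the largest interval $[0,T^*]\subset[0,T]$ on which
$$Q\le\delta^{1/2}. \tag{$*$}$$

### Step 4. The cost controls the excess density

Let $\Pi=\mathbf 1_{|p|\le2R}$. Writing $A=\Pi A+\Pi^\perp A$ gives
$$\rho\le2\rho_{\Pi\omega\Pi}+2\rho_{\Pi^\perp\omega\Pi^\perp}.$$
Since $\omega\le N^{-1}$, we have $\rho_{\Pi\omega\Pi}\le CR^3/(N\hbar^3)\le C\lambda^2$. Fix $M=C\lambda^2$ with $C$ so large that $M$ bounds both $2\rho_{\Pi\omega\Pi}$ and $\rho_f$. Set
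$$\rho_<=\min(\rho,M),\qquad \rho_>=(\rho-M)_+\le2\rho_{\Pi^\perp\omega\Pi^\perp}.$$

If $|p|>2R$ and $|\xi_t|\le R$, then $1\le|p|\le2|p-\xi_t|$. Thus
$$\|\Pi^\perp A\|_2^2\le\|p\,\Pi^\perp A\|_2^2\le4Q_p .$$
Using (18) for the exponent $5/3$, and interpolating, we obtain
$$\int\rho_>^{\,r}\le CQ_p\qquad(1\le r\le5/3). \tag{21}$$

### Step 5. The field of the bounded part

Let $B=\nabla K*(\rho_<-\rho_f)$. We claim that
$$\|B\|_{L^2}^2\le C(Y+\delta),\qquad \|B\|_{L^\infty}\le CM^{3/5}\|B\|_{L^2}^{2/5}\le C. \tag{22}$$

Define a probability measure $\pi$ on $\mathbb R^3\times\mathbb R^3$ by $\int\psi\,d\pi=\langle A,\psi(x,\chi_t)A\rangle$. Its quadratic transport cost is $Q_x$. Its first marginal is $\rho$. Its second marginal $\varrho$ satisfies $\|\varrho-\rho_f\|_{TV}\le C\delta$ by (20).

Choose functions $0\le a_1,a_2\le1$ with $a_1\rho=\rho_<$ and $a_2\varrho=\varrho\wedge\rho_f$. The measure $a_1(x)a_2(y)\pi$ has marginals $\rho_1\le\rho_<$ and $\rho_2\le\rho_f$, and cost at most $Q_x$. Its mass is at least $1-C(Q+\delta)$, by (21) and the inequality $1-a_1a_2\le(1-a_1)+(1-a_2)$.

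Loeper's inequality [Lo] states that $\|\nabla\Delta^{-1}(\rho_1-\rho_2)\|_{L^2}^2\le M\,W_2(\rho_1,\rho_2)^2$ for densities of equal mass bounded by $M$. So
$$\|\nabla K*(\rho_1-\rho_2)\|_{L^2}^2\le CMQ_x .$$
The remainders $\rho_<-\rho_1$ and $\rho_f-\rho_2$ take values in $[0,M]$ and have mass at most $C(Q+\delta)$. Their $L^{6/5}$ norms are thus at most $CM^{1/6}(Q+\delta)^{5/6}$. By HLS, convolution with $|x|^{-2}$ maps $L^{6/5}$ to $L^2$. Hence
$$\|B\|_{L^2}^2\le CMQ_x+CM^{1/3}(Q+\delta)^{5/3}.$$
By $(*)$, $M^{1/3}(Q+\delta)^{2/3}\le C$. This proves the first bound in (22).

For the second, the average of $B$ over a ball of radius $s$ is at most $Cs^{-3/2}\|B\|_{L^2}$. This average differs from the value at the centre by at most $CMs$. Indeed, $\nabla K$ is harmonic away from $0$, so $\nabla K$ minus its ball average is supported in $|x|\le s$ and has $L^1$ norm $Cs$. Optimizing in $s$ and using $(*)$ completes the proof of (22).

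### Step 6. The long-range force

Split the interaction at distance $\delta$, by taking $K_l=\pm1/\max(|x|,\delta)$. Then
$$|\nabla K_l|=|x|^{-2}\mathbf 1_{|x|>\delta},\qquad |K_s|\le|\nabla K_s|=|x|^{-2}\mathbf 1_{|x|<\delta},$$
$$\|\nabla K_l\|_{L^{5/3}}=C\delta^{-1/5},\qquad \|\nabla K_s\|_{L^1}=4\pi\delta,\qquad \|\nabla K_s\|_{L^{5/4}}=C\delta^{2/5}.$$
We have
$$E_l-E_f=-B+\nabla K_s*\rho_<-\nabla K_l*\rho_> .$$
We estimate the three terms in $L^2(\rho)$, using $\rho\le M+\rho_>$.

For the first, (21) and (22) give
$$\int|B|^2\rho\le M\|B\|_{L^2}^2+\|B\|_{L^\infty}^2\|\rho_>\|_{L^1}\le C\lambda^2(Y+\delta).$$
For the second, $\|\nabla K_s*\rho_<\|_{L^\infty}^2\le CM^2\delta^2\le C\delta$.

For the third, we use HLS, Young's inequality $L^{5/3}*L^{5/3}\subset L^5$, and (21):
$$\begin{aligned}\int|\nabla K_l*\rho_>|^2\rho&\le CM\|\rho_>\|_{L^{6/5}}^2+\|\nabla K_l*\rho_>\|_{L^5}^2\|\rho_>\|_{L^{5/3}}\\&\le CMQ^{5/3}+C\delta^{-2/5}Q^{9/5}\le C\lambda^2Q .\end{aligned}$$
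The last step holds because $Q^{4/5}\le\delta^{2/5}$ by $(*)$.

Finally, (17) gives $\|(E_f(x)-E_f(\chi_t))A\|_2^2\le C\lambda^4(Q_x+\delta^2)\le C\lambda^2(Y+\delta)$. Altogether,
$$\|(E_l(x)-E_f(\chi_t))A\|_2\le C\lambda\sqrt{Y+\delta}. \tag{23}$$

### Step 7. The short-range force

Let $I=\langle\rho,|\nabla K_s|*\rho\rangle$. By Young's inequality, (21) and $(*)$,
$$I\le2M\|\nabla K_s\|_{L^1}+\|\nabla K_s\|_{L^{5/4}}\|\rho_>\|_{L^{5/3}}^2\le CM\delta+C\delta^{2/5}Q^{6/5}\le C\lambda^2\delta .$$
In (14), the short-range force is multiplied only by the bounded classical momentum. Therefore
$$|\langle\rho,K_s*\rho\rangle|+|\langle A,\xi_t\cdot E_sA\rangle|\le(1+R)I\le C\lambda^3\delta. \tag{24}$$

### Step 8. Conclusion

By (15) and (19), $|s_x|+|s_p|\le CR^2\delta\le C\lambda^2\delta$. Add $\lambda^2$ times (13) to (14) and integrate in time. Using $2\lambda^2\sqrt{Q_xQ_p}\le\lambda Y$, together with (19), (23) and (24), we get
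$$Y(t)\le C\lambda^4\delta+C\lambda\int_0^tY(s)\,ds\qquad(t\le T^*).$$
By Grönwall's lemma,
$$Q(t)\le Y(t)\le e^{C\lambda}\delta. \tag{25}$$
Since $\lambda\le\ell^{3/4}$, the right side is less than $\frac12\delta^{1/2}$ if $\delta_0$ is small. By continuity of $Q$, it follows that $T^*=T$. Now (12), (20) and (25) prove Theorem 1. ∎

## 4. Proof of Theorem 2

Define
$$\mathcal D_t(\varphi)=U(t)^*(\operatorname{Op}\varphi)U(t)-\operatorname{Op}(\varphi\circ\Phi_t).$$
We view $\Psi^{\rm in}$ as a Hilbert–Schmidt operator, so that left multiplication acts on its first variable. If $|\varphi_i|\le1$, the operators $\operatorname{Op}\varphi_i$ are contractions. Changing one tensor factor at a time, and using antisymmetry, we get
$$\Big|\int\varphi_1\otimes\varphi_2\,d\big(\tilde\Psi(t)-(\Phi_t\times\Phi_t)_\#\tilde\Psi^{\rm in}\big)\Big|\le2\|\Psi(t)-U^{\otimes2}\Psi^{\rm in}\|_2+\sum_{i=1}^2\|\mathcal D_t(\varphi_i)\Psi^{\rm in}\|_2. \tag{26}$$

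Since $\|\alpha\|,\|\gamma\|\le1$, we have $\|\mathcal L\alpha\|_2\le2\|X\|_2+2\|D\|_2$. By (4), (19) and $N\hbar^3\ge c_0$,
$$\|\alpha(t)-U^{\otimes2}\alpha^{\rm in}\|_2\le \frac{C}{\sqrt N\hbar^2}\le C\hbar\sqrt N .$$
As $\|\alpha^{\rm in}\|_2=\sqrt{N\theta}$, this shows that $\alpha(t)\ne0$ if $\theta>C\hbar^2$. Whenever $\alpha(t)\neq0$, it also gives
$$\|\Psi(t)-U^{\otimes2}\Psi^{\rm in}\|_2\le C\hbar/\sqrt\theta. \tag{27}$$

### Part (a)

We may assume $\delta\le\delta_0$, since $\mathrm d\le2$ and $\theta\le1$. Suppose $\psi$ is bounded and $|\psi(z')-\psi(z)|\le L(|z'-z|+\delta)$. Then (5) gives, for $v\in\mathfrak h$,
$$\|(\operatorname{Op}\psi-\psi(z))v\|\le\|(\psi-\psi(z))\mathcal Vv\|_{L^2}\le L\big(\sqrt2\,\|(\hat z-z)v\|+\delta\|v\|\big).$$

Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$. Apply this inequality to $\varphi$ and $A(t,z)$ at the point $Z_t(z)$. Apply it also to $\varphi\circ\Phi_t$ and $A(0,z)$ at the point $z$. By (17) and (25),
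$$\|(\operatorname{Op}\varphi-\varphi(Z_t))A(t)\|_2+\|(\operatorname{Op}(\varphi\circ\Phi_t)-\varphi(Z_t))A(0)\|_2\le e^{C\lambda}\sqrt\delta .$$
By (11) and (19), replacing $A(t)$ by $U(t)A(0)$ costs at most $C\hbar$. The function $\varphi(Z_t)$ of the label commutes with $U(t)$, so it cancels between the two terms:
$$\|\mathcal D_t(\varphi)A(0)\|_2\le e^{C\lambda}\sqrt\delta .$$
By (1), $\theta\,\Psi^{\rm in}(\Psi^{\rm in})^*\le\omega^{\rm in}=A(0)A(0)^*$. Hence $\|\mathcal D_t(\varphi)\Psi^{\rm in}\|_2\le e^{C\lambda}\sqrt{\delta/\theta}$. With (26) and (27), this proves (a) when $F^{\rm in}=\tilde\Psi^{\rm in}$.

For general $F^{\rm in}$, let $L=e^{C\lambda}$ be the constant in (17). The function $z\mapsto\inf_{z'}\big(\varphi(\Phi_tz')+L|z-z'|\big)$ is $L$-Lipschitz, bounded by $1$, and within $L\delta$ of $\varphi\circ\Phi_t$. So
$$\mathrm d\big((\Phi_t\times\Phi_t)_\#\tilde\Psi^{\rm in},F(t)\big)\le L^2\,\mathrm d(\tilde\Psi^{\rm in},F^{\rm in})+4L\delta ,$$
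and (a) follows.

### Part (b)

Here $\hbar\to0$, and the right side of (27) tends to zero. Since $\Phi_t$ is continuous, $(\Phi_t\times\Phi_t)_\#\tilde\Psi^{\rm in}\to F(t)$ narrowly. All the measures are probability measures, so it suffices to test against products of $C_c^\infty$ functions. By (26), we must show that $\|\mathcal D_t(\varphi)\Psi^{\rm in}\|_2\to0$ for fixed $t$ and $\varphi\in C_c^\infty$.

*A smooth test function.* Let $E^\eta$ be a spatial mollification of $E_f$ at scale $\eta<1/2$. The log-Lipschitz bound gives
$$\|E_f-E^\eta\|_{L^\infty}\le C\eta|\log\eta|,\qquad \|\nabla E^\eta\|_{L^\infty}\le C|\log\eta| .$$
Let $\varphi_s$, for $0\le s\le t$, solve
$$\partial_s\varphi_s+\xi\cdot\nabla_\chi\varphi_s+E^\eta\cdot\nabla_\xi\varphi_s=0,\qquad \varphi_t=\varphi .$$
For fixed $\eta$, these functions form a bounded subset of $C_c^\infty$ and do not depend on $\hbar$. The Grönwall argument used for (17) gives $\|\nabla\varphi_s\|_{L^\infty}\le C_\varphi e^{C\sqrt{|\log\eta|}}$. Therefore
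$$\kappa_\eta:=\sup_s\|E_f-E^\eta\|_{L^\infty}\|\nabla\varphi_s\|_{L^\infty}\to0\qquad(\eta\to0).$$
Differentiating $\varphi_s\circ\Phi_s$ in $s$ shows that $\|\varphi_0-\varphi\circ\Phi_t\|_{L^\infty}\le t\kappa_\eta$.

*Commutator bounds.* Fix $\eta$. Below, $o(1)$ refers to operator norm as $\hbar\to0$, uniformly in $s$. Let $O_s=\operatorname{Op}^w\varphi_s$ be the Weyl quantization. Recall that $\operatorname{Op}^w\psi=\operatorname{Op}\psi+o(1)$ uniformly on bounded subsets of $C_c^\infty$.

The kernel of $O_s$ is $\hbar^{-d}k_s(\frac{x+y}2,\frac{x-y}\hbar)$, with $k_s$ bounded in the Schwartz class. The kernel of $[w,O_s]$ is this kernel times $w(x)-w(y)$. Schur's test, and the inequality $\|w(\cdot+v)-w\|_{L^2}\le|v|\,\|\nabla w\|_{L^2}$, give respectively
$$\hbar^{-1}\|[w,O_s]\|\le C_\eta\|\nabla w\|_{L^\infty},\qquad \hbar^{-1}\|[w,O_s]\|_2\le C_\eta\hbar^{-d/2}\|\nabla w\|_{L^2}. \tag{28}$$
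Since $E_f$ and $E^\eta$ are uniformly continuous in space, Schur's test also gives
$$\tfrac i\hbar[K*\rho_f,O_s]=E_f(x)\cdot\operatorname{Op}^w(\nabla_\xi\varphi_s)+o(1),$$
$$\operatorname{Op}^w(E^\eta\cdot\nabla_\xi\varphi_s)=E^\eta(x)\cdot\operatorname{Op}^w(\nabla_\xi\varphi_s)+o(1).$$
Moreover $\frac i\hbar[\frac12p^2,O_s]=\operatorname{Op}^w(\xi\cdot\nabla_\chi\varphi_s)$ exactly. It follows that
$$\big\|\partial_sO_s+\tfrac i\hbar[\tfrac12p^2+K*\rho_f,O_s]\big\|\le C\kappa_\eta+o(1).$$

*The error in the potential.* Write $K*(\rho-\rho_f)=w_1+w_2$, with $w_1=K*(\rho_<-\rho_f)$ and $w_2=K*\rho_>$. By (22) and (25), $\|\nabla w_1\|_{L^\infty}=\|B\|_{L^\infty}\to0$. So $\hbar^{-1}[w_1,O_s]=o(1)$.

By HLS, (21) and (25), $\|\nabla w_2\|_{L^2}\le e^{C\lambda}\delta^{5/6}$. The operator norm of $\Psi^{\rm in}$ is at most $(N\theta)^{-1/2}\le C\hbar^{3/2}\theta^{-1/2}$. Thus (28) gives
$$\hbar^{-1}\|[w_2,O_s]U(s)\Psi^{\rm in}\|_2\le C_\eta e^{C\lambda}\delta^{5/6-a/2}\to0 .$$

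Now integrate $\frac d{ds}\,U(s)^*O_sU(s)\Psi^{\rm in}$ over $[0,t]$. The bounds above give
$$\limsup\|\mathcal D_t(\varphi)\Psi^{\rm in}\|_2\le C\kappa_\eta .$$
Letting $\eta\to0$ finishes the proof. ∎

## 5. Regular interactions

We write $u\lesssim v$ for $u\le Ce^{Ct}v$. The hypotheses of Theorem 3 imply that $K$ and $\nabla K$ are bounded. The operator $K\circ O$ is an integral of the conjugates $e^{ik\cdot x}Oe^{-ik\cdot x}$ against $\hat K$. So, as observed in [CLS], $K\circ{}$ is bounded in both the operator and the Hilbert–Schmidt norm.

In particular $\|\mathcal L\|\le C/N\le C\hbar$. The equation for $\gamma$ is
$$i\hbar\,\partial_t\gamma=[H-X,\gamma]+D\alpha^*-\alpha D^*,$$
and $\|D\alpha^*\|\le C\|\alpha\|^2/N\le C\hbar\|\gamma\|$ by (1). Duhamel's formula and Grönwall's lemma, followed by (9), give
$$\|\omega(t)\|\lesssim\nu,\qquad \|\alpha(t)\|_2\lesssim\|\alpha^{\rm in}\|_2\lesssim\|\alpha(t)\|_2,\qquad \|S\|_2+\sigma+|e|\lesssim\varepsilon. \tag{29}$$

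### Proof of Theorem 3(a)

The position and momentum marginals of $\tilde\omega^{\rm in}$ are Gaussian convolutions of those of $\omega^{\rm in}$. So $\tilde\omega^{\rm in}$ has a bounded fourth moment. Let $\mu$ be its image under $z\mapsto z\mathbf 1_{|z|\le\varepsilon^{-1/2}}$. Then $W_2(\mu,\tilde\omega^{\rm in})^2\le C\varepsilon$. By (6), $W_2(\mu,f^{\rm in})^2\le C(\delta+\varepsilon)$, and we can choose a coupling with $Q(0)\le C(\delta+\varepsilon)$.

We have $\|Z_t\|_{L^4(\mu)}\lesssim1$ and $\|Z_t\|_{L^\infty(\mu)}\lesssim\varepsilon^{-1/2}$. By (11) and (29),
$$\big\||Z_t|^2A\big\|_2=\big\||Z_t|^2m_t\big\|_{L^2(\mu)}\lesssim1+\varepsilon^{-1}\sigma\lesssim1 .$$
So (15) gives $|s_x|+|s_p|\le Q+Ce^{Ct}\varepsilon$.

To compare $\mu_t$ with $(\Phi_t)_\#\mu$, leave their common mass in place. This gives
$$W_2(\mu_t,(\Phi_t)_\#\mu)^2\le2\int|Z_t|^2|m_t^2-1|\,d\mu\le2\sigma\,\big\||Z_t|^2(m_t+1)\big\|_{L^2(\mu)}\lesssim\varepsilon .$$
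Since $\Phi_t$ is $e^{Ct}$-Lipschitz, we get $W_2(\mu_t,f(t))^2\lesssim\delta+\varepsilon$. For $E=-\nabla K*\rho$, the Lipschitz bound on $\nabla K$ gives
$$\|E-E_f\|_{L^\infty}\le CW_2(\rho,\rho_f)\le C\sqrt Q+CW_2(\mu_t,f(t)).$$

Lemma 6 with $K_s=0$ now yields
$$\tfrac d{dt}(Q+e)\le CQ+Ce^{Ct}(\delta+\varepsilon).$$
The coefficient of $Q$ does not depend on time. Hence
$$Q+\|E-E_f\|_{L^\infty}^2\lesssim\delta+\varepsilon, \tag{30}$$
and (12) proves (a).

### Proof of Theorem 3(b)

Let $z_0$ be the point in (8) for $\Psi^{\rm in}$. Put
$$\bar z_t=(\bar\chi_t,\bar\xi_t)=\Phi_t(z_0),\qquad \beta=(\hat z_1-\bar z_t)\alpha .$$
By (1), $\beta$ is square integrable. By (4), it is a mild solution of
$$\partial_t\beta=-\tfrac i\hbar(H_1+H_2+\mathcal L)\beta+\big(p_1-\bar\xi_t,\;E(x_1)-E_f(\bar\chi_t)\big)\alpha+\tfrac i\hbar[\mathcal L,\hat z_1]\alpha .$$
The middle term has norm at most $C\|\beta\|_2+\|E-E_f\|_{L^\infty}\|\alpha\|_2$.

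For the last term, put $A'=(\hat z-Z_t)A$. Since $Z_t$ is real, $[\hat z,\omega]=A'A^*-A(A')^*$ componentwise. Therefore
$$\|[\hat z,\omega]\|_2\le2\sqrt{Q\,\|\omega\|}.$$
Also $[\hat z,X]=K\circ[\hat z,\omega]$ and $\|[\hat z_1,K(x_1-x_2)]\|\le C\hbar$. By the formula for $\mathcal L$ in (4),
$$\hbar^{-1}\|[\mathcal L,\hat z_1]\|\lesssim\hbar^{-1}\sqrt{\nu Q}+N^{-1},\qquad N^{-1}\le C\hbar\le C\sqrt\delta .$$

Since $\|\mathcal L\|\le C\hbar$, Grönwall's lemma together with (8), (29) and (30) gives
$$\|(\hat z_1-\bar z_t)\Psi(t)\|_2=\frac{\|\beta(t)\|_2}{\|\alpha(t)\|_2}\lesssim\sqrt{\delta_2}+\big(1+\sqrt\nu/\hbar\big)\sqrt{\delta+\varepsilon}.$$
By antisymmetry the same bound holds for $\hat z_2$. By (8) and the Lipschitz bound on $\Phi_t$,
$$\int\big(|z_1-\bar z_t|^2+|z_2-\bar z_t|^2\big)\,dF(t)\lesssim\delta_2 .$$
These estimates bound the cost of the constant coupling, which proves (b).

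### Proof of Theorem 3(c)

By (4) and (29), $\|\Psi(t)-U^{\otimes2}\Psi^{\rm in}\|_2\lesssim1/(N\hbar)\to0$. Repeat the proof of Theorem 2(b) with $w_1=K*(\rho-\rho_f)$ and $w_2=0$. By (30), $\|\nabla w_1\|_{L^\infty}\to0$. The lower bound on $\theta$ was used only for $w_2$ and in (27), so it is no longer needed. ∎

### Proof of Corollary 4

By Theorem 3, it suffices to show that $\nu\le C\hbar^2$ and $\varepsilon\le C(\hbar+\delta_2)$. If $N\hbar^2\ge c_0$, both follow from $\nu\le1/N$ and $\varepsilon\le2/(N\hbar)$.

Assume instead that $d\ge3$ and $\|\omega^{\rm in}\|_{\mathfrak S^d}\le C\hbar^{d-1}$. Then $\nu\le C\hbar^2$. Let $\Pi_0$ be the spectral projection of the harmonic oscillator $|\hat z-z_0|^2$ onto $[0,\delta_2]$. Its rank is at most $(\delta_2/\hbar)^d$. By (8) and Markov's inequality, $\operatorname{Tr}\big(\Pi_0\Psi^{\rm in}(\Psi^{\rm in})^*\big)\ge\frac12$. So (1) and Hölder's inequality give
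$$\frac\theta2\le\operatorname{Tr}(\Pi_0\,\omega^{\rm in})\le\|\omega^{\rm in}\|_{\mathfrak S^d}\,(\delta_2/\hbar)^{d-1}\le C\delta_2^{\,d-1}.$$
Since $\theta\le1$ and $d\ge3$, this implies $\sqrt\theta\le C\delta_2$. Hence $\varepsilon\le C(\hbar+\delta_2)$. ∎

## References

- [BSS] N. Benedikter, J. Sok, J. P. Solovej, *The Dirac–Frenkel principle for reduced density matrices, and the Bogoliubov–de Gennes equations*, Ann. Henri Poincaré 19 (2018), 1167–1214.
- [Br] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. Partial Differential Equations 25 (2000).
- [CLS] J. J. Chong, L. Lafleche, C. Saffirio, *Semiclassical limit of the Bogoliubov–de Gennes equation*, EMS Surv. Math. Sci. 12 (2025), 289–321. Statements are quoted from arXiv:2403.15880.
- [CLS2] J. J. Chong, L. Lafleche, C. Saffirio, *On the $L^2$ rate of convergence in the limit from the Hartree to the Vlasov–Poisson equation*, arXiv:2203.11485.
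- [CY] J. J. Chong, Z. You, *A gauge-covariant semiclassical limit from the magnetic Hartree–Fock equation to the magnetic Vlasov–Poisson equation*, arXiv:2609.16511.
- [GP1] F. Golse, T. Paul, *The Schrödinger equation in the mean-field and semiclassical regime*, Arch. Ration. Mech. Anal. 223 (2017), 57–94.
- [GP2] F. Golse, T. Paul, *Optimal transport pseudometrics for quantum and classical densities*, J. Funct. Anal. 282 (2022).
- [Ia] M. Iacobelli, *A new perspective on Wasserstein distances for kinetic problems*, Arch. Ration. Mech. Anal. 244 (2022), 27–50.
- [IL] M. Iacobelli, L. Lafleche, *Enhanced stability in quantum optimal transport pseudometrics: from Hartree to Vlasov–Poisson*, arXiv:2401.05773.
- [La] L. Lafleche, *Propagation of moments and semiclassical limit from Hartree to Vlasov equation*, J. Stat. Phys. 177 (2019), 20–60.
- [Lo] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006), 68–79.
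- [LPa] P.-L. Lions, T. Paul, *Sur les mesures de Wigner*, Rev. Mat. Iberoamericana 9 (1993), 553–618.
- [LPe] P.-L. Lions, B. Perthame, *Propagation of moments and regularity for the 3-dimensional Vlasov–Poisson system*, Invent. Math. 105 (1991), 415–430.
- [LS] L. Lafleche, C. Saffirio, *Strong semiclassical limit from Hartree and Hartree–Fock to Vlasov–Poisson equation*, arXiv:2003.02926.
- [LT] E. H. Lieb, W. Thirring, *Bound for the kinetic energy of fermions which proves the stability of matter*, Phys. Rev. Lett. 35 (1975), 687–689.
- [MPS] S. Marcantoni, M. Porta, J. Sabin, *Dynamics of mean-field Fermi systems with nonzero pairing*, arXiv:2310.15280.
- [Pa] C. Pallard, *Moment propagation for weak solutions to the Vlasov–Poisson system*, Comm. Partial Differential Equations 37 (2012).
- [Pf] K. Pfaffelmoser, *Global classical solutions of the Vlasov–Poisson system in three dimensions for general initial data*, J. Differential Equations 95 (1992), 281–303.
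- [Ru] M. Rumin, *Balanced distribution-energy inequalities and related entropy bounds*, Duke Math. J. 160 (2011).
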